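# Envy-Freeness with Transfers: Beyond $e^{-1/e}$ for Monotone Valuations, and No Loss for Additive Valuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Narayan, Suzuki and Vetta proved that, for monotone valuations, some envy-free allocation with budget-balanced transfers attains an $e^{-1/e}\approx0.692$ fraction of the optimal Nash social welfare. We show that this constant is not optimal: $5/7\approx0.714$ is always attainable, while $0.82$ is not. For additive valuations we obtain the optimal factor $1$, in polynomial time and with total transfer at most $2n^2$. We also give a factor $1/3$ for every $p$-mean welfare under monotone valuations. Finally, we answer their open question on negligible transfers in the negative.

## 1. Introduction

There is a set $N=[n]$ of agents and a set of $m$ indivisible goods. Each valuation $v_i$ is monotone, with $v_i(\emptyset)=0$. An *allocation* $A$ partitions **all** the goods among the agents. An *outcome* $(A,t)$ adds transfers with $\sum_i t_i=0$, and gives agent $i$ utility $u_i=v_i(A_i)+t_i$. It is *envy-free* if $u_i\ge v_i(A_j)+t_j$ for all $i,j$. In that case $u_i\ge\max_jt_j\ge0$.

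Write $\operatorname{GM}$ for the geometric mean, and set
$$\operatorname{NSW}(A,t)=\operatorname{GM}(u),\qquad \operatorname{NSW}(B)=\operatorname{NSW}(B,0),\qquad \mathrm{OPT}=\max_B\operatorname{NSW}(B).$$
The *total transfer* is $\sum_i|t_i|$. Whenever we bound it, we use the standard normalization that all marginal values are at most $1$. This is the model of [1].

### Previous results

Narayan, Suzuki and Vetta [1] proved the following.

* For monotone valuations, some envy-free outcome has Nash welfare at least $e^{-1/e}\,\mathrm{OPT}$. This is their main theorem (Theorem 4.1), and it places no bound on the transfers.
* For additive valuations, the factor $e^{-1/e}$ is attainable with total transfer at most $2n^2$. In polynomial time they obtain the factor $\frac12\alpha e^{-1/e}$ from an $\alpha$-approximation to $\mathrm{OPT}$. With the algorithm of [2] this is about $0.24$. Better values of $\alpha$, as in [3], cannot take this expression above $0.35$.
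* For subadditive valuations and $p$-mean welfare, the factor $1/n$ is attainable with total transfer at most $2n^2$.

They asked whether, for monotone valuations, high Nash welfare is attainable with *negligible* transfers, meaning transfers bounded independently of $m$.

Barman and Suzuki [4] later showed that subadditive instances have allocations that are envy-free up to one good (EF1) and have Nash welfare at least $\mathrm{OPT}/2$. Combined with [1], this gives the factor $\frac12e^{-1/e}$ with negligible transfers for that class. The payments needed for envy-freeness alone have also been reduced [5, 6]. To my knowledge, no factor above $e^{-1/e}$ was known for monotone valuations, or for additive valuations with negligible transfers.

### New results

**Theorem 1 (monotone valuations).** For every allocation $B$ there is an envy-free outcome with
$$\operatorname{NSW}(A,t)\ge\tfrac57\operatorname{NSW}(B).$$
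Given $B$, it can be computed in polynomial time with value queries. In particular, some envy-free outcome has Nash welfare at least $\frac57\mathrm{OPT}$.

**Theorem 2 (additive valuations).** One can compute in polynomial time an envy-free outcome with
$$\operatorname{NSW}(A,t)\ge\mathrm{OPT}\qquad\text{and}\qquad\sum_i|t_i|\le2n^2 .$$
This remains true if $\mathrm{OPT}$ is taken over fractional allocations.

The factor $1$ is best possible, as is seen when there are $n$ goods and everyone values each at $1$.

**Theorem 3 (all $p$-means).** For monotone valuations and every allocation $B$, there is an envy-free outcome such that, for every $k$, the sum of the $k$ smallest utilities is at least $1/3$ of the sum of the $k$ smallest values $v_i(B_i)$. Hence its $p$-mean welfare is at least $1/3$ of that of $B$, simultaneously for all $p\in[-\infty,1]$.

**Theorem 4 (limits).**

(a) There is a unit-demand instance in which every envy-free outcome has Nash welfare below $0.82\,\mathrm{OPT}$.

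(b) For every $m$ divisible by $4$, there is a two-agent monotone instance in which every envy-free outcome with Nash welfare at least $\alpha\,\mathrm{OPT}$, where $\alpha>0$, has total transfer at least $\alpha^2m/8$.

Part (b) answers the question of [1], and shows that Theorems 1 and 3 cannot hold with negligible transfers. I do not determine the best constant for monotone valuations. It lies between $5/7$ and $0.82$.

**Method.** The proof in [1] reassigns the bundles of $B$. We also merge bundles, sell them subject to a reserve price, and share the revenue equally. Bundling with reserve prices is familiar from work on bundle-price equilibria [7, 8]. Here we prove an agent-by-agent revenue inequality that holds with all goods allocated. For Theorem 2 we round an Eisenberg–Gale program [9] augmented with a transfer budget. The welfare gained from that budget pays for the rounding.

Throughout, $z^+=\max(z,0)$, and $\bar z$ is the average of the coordinates of a vector $z$.

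## 2. A reserve-price lemma

For $r,w,s\ge0$ define
$$\gamma_r(w,s)=(w-r-s)^++r\cdot\mathbf 1[s>0].$$

**Lemma 5.** Let $B$ be an allocation, let $w_i=v_i(B_i)$, and let $r\ge0$. One can compute in polynomial time an envy-free outcome with utilities $u_i=s_i+\rho$, where $s_i\ge0$ and
$$\rho\ \ge\ \frac1n\sum_i\gamma_r(w_i,s_i).\tag{1}$$

*Proof.* Give the edge between agent $i$ and bundle index $j$ the weight $a_{ij}=v_i(B_j)-r$. For a set $I$ of agents and a set $S$ of indices, let $W(I,S)$ be the maximum weight of a matching between them. The matching need not be perfect.

By linear programming duality, $W(I,S)$ is the minimum of $\sum_{i\in I}s_i+\sum_{j\in S}p_j$ over $s,p\ge0$ with $s_i+p_j\ge a_{ij}$. For any optimal matching and any optimal dual solution, matched edges are tight and unmatched vertices have dual value $0$.

Put $s_i(S)=W(N,S)-W(N-i,S)$. We use two classical facts.

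* **(F1)** (Leonard [10].) There are prices $p(S)$ such that $(s(S),p(S))$ is an optimal dual solution for $(N,S)$.
* **(F2)** (Shapley [11].) If $S\subseteq S'$, then $s_i(S)\le s_i(S')$.

Negative weights are harmless, since replacing $a_{ij}$ by $a_{ij}^+$ changes neither $W$ nor the dual feasible region. To see (F2), take optimal matchings for $(N,S)$ and $(N-i,S')$, and exchange their edges along the alternating path starting at $i$. Every index on this path lies in $S$. We thus obtain matchings for $(N-i,S)$ and $(N,S')$ with the same total weight.

Let $W_0=W(N,[n])$. We will construct a set $S$, an allocation, and a price for each agent's bundle, with two properties. First, agent $i$'s surplus (value minus price) is exactly $s_i:=s_i(S)$ for her own bundle, and at most $s_i$ for every other bundle. Second, the total revenue $R$ satisfies
$$R\ge W_0-\sum_is_i+r|S|.\tag{2}$$

Compute an optimal matching for $(N,[n])$. If it is perfect, allocate accordingly, take $S=[n]$, and price $B_j$ at $r+p_j(S)$. Both properties then hold by duality.

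Otherwise, let $S$ initially be the set of matched indices, and define
$$J(S)=\bigcup_{j\notin S}B_j,\qquad \Phi(S)=\max_i\big[v_i(J(S))+W(N-i,S)\big].$$
Some agent is unmatched, so initially $\Phi(S)\ge W_0$. Repeat the following step.

> Choose an agent $k$ attaining $\Phi(S)$ and an optimal matching for $(N-k,S)$. If the matching covers $S$, stop. Otherwise delete the unmatched indices from $S$.

A deletion leaves the matching available and enlarges $J(S)$. By monotonicity, $\Phi$ does not decrease. The process stops after at most $n$ steps.

Give $J(S)$ to $k$ at price
$$q=\Phi(S)-W(N,S)=\max_i\,[v_i(J(S))-s_i].$$
Give each $B_j$ with $j\in S$ to its matched agent at price $r+p_j(S)$. Give every remaining agent the empty bundle at price $0$. All goods are now allocated.

No bundle offers agent $i$ a surplus above $s_i$, and agent $k$ obtains exactly $s_k$. Deleting $s_k$ from $(s,p(S))$ leaves a feasible dual solution for $(N-k,S)$ of value $W(N,S)-s_k=W(N-k,S)$. That solution is therefore optimal, so every other agent $i$ also obtains exactly $s_i$. Finally,
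$$R=q+\sum_{j\in S}p_j(S)+r|S|=\Phi(S)-\sum_is_i+r|S|,$$
which gives (2).

In both cases, return $\rho=R/n$ to every agent. The resulting outcome is budget-balanced and envy-free, with $u_i=s_i+\rho$. By complementary slackness for $(N,S)$, at most $|S|$ agents have $s_i>0$. By (F2) and dual feasibility on the edges $(i,i)$,
$$W_0=\sum_i\big(s_i([n])+p_i([n])\big)\ge\sum_i\max(s_i,\,w_i-r).$$
Substituting these two bounds in (2) proves (1). ∎

## 3. Proof of Theorem 1

We apply Lemma 5 twice, once without a reserve and once with a positive reserve, and return the better outcome. We begin with two elementary inequalities. We repeatedly use
$$e\,a\ln(b/a)\le b\qquad(a,b>0).\tag{3}$$

**Lemma 6.** Let $r=39/8$. For all $w,\rho>0$ and $s\ge0$,
$$e\rho\ln\frac{w}{s+\rho}\ \le\ 2\gamma_r(w,s)-2r+100\ln\Big(1+\frac1w\Big).$$

*Proof.* Let $K=100\ln(1+1/w)$. By convexity of $1/z$ we have $K\ge100/(w+\frac12)$. This implies
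$$K\ge4r-w,\qquad\text{and}\qquad K\ge y^2/w\quad\text{for }0\le y\le\min(r,w).\tag{4}$$
Indeed, $(w+\frac12)(4r-w)\le100$ because the two factors sum to $20$. Also $(w+\frac12)y^2/w\le r^2+r/2<100$.

If $s=0$, the left side of the lemma is at most $w$ by (3). The right side is at least $2(w-r)-2r+(4r-w)=w$.

If $s>0$, put $y=(w-s)^+$, so that $\gamma_r(w,s)=\max(y,r)$. If $y=0$, the left side is negative and the right side equals $K$. Otherwise, the weighted AM–GM inequality gives
$$\frac{s+\rho}{w}=\Big(1-\frac yw\Big)+\frac yw\cdot\frac\rho y\ \ge\ \Big(\frac\rho y\Big)^{y/w}.$$
By (3), the left side of the lemma is then at most $y^2/w$. For $y\le r$ we are done by (4).

For $r\le y\le w$ we need $y^2/w-2y+2r\le K$. This expression is convex in $y$. Its values at the endpoints are $r^2/w$ and $2r-w$, and both are at most $K$ by (4). ∎

**Lemma 7.** For $0.2\le x\le1$,
$$f(x):=-x\ln x-0.0975(1-x)+0.01\,e^{0.4/x}<0.3363 .$$

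*Proof.* On $[0.2,0.3]$, replace $-x\ln x$ by its tangent at $1/4$, which is $\frac14+(\ln4-1)x$. This gives a convex upper bound for $f$. Its values at $0.2$ and $0.3$ are below $0.3232$ and $0.3356$, respectively.

On $[0.3,1]$, the function
$$xf''(x)=-1+0.01\,e^{0.4/x}\,(0.16x^{-3}+0.8x^{-2})$$
is decreasing, and it is below $-0.43$ at $0.3$. So $f$ is concave there. We have $f(3/8)<0.33594$ and $-0.0044<f'(3/8)<0$. The tangent at $3/8$ therefore gives
$$f(x)<0.33594+0.0044\cdot0.075<0.3363.\qquad∎$$

*Proof of Theorem 1.* Let $w_i=v_i(B_i)$. We may assume that every $w_i$ is positive, since otherwise any envy-free outcome suffices. Put $\lambda=\ln(7/5)=0.33647\ldots$

**The first outcome.** Apply Lemma 5 with $r=0$, and put $y_i=(w_i-s_i)^+\in[0,w_i]$. By (1), $u_i\ge w_i-y_i+\bar y$. So the Nash welfare is at least
$$F(y)=\operatorname{GM}\big((w_i-y_i+\bar y)_{i\in N}\big).$$
The function $F$ is concave on the box $\prod_i[0,w_i]$. We can therefore move the coordinates of $y$ to endpoints, one at a time, without increasing $F$. Let $y^*$ be the resulting vertex, and let $P=\{i:y^*_i=w_i\}$.

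If $P=\emptyset$, then $F(y^*)=\operatorname{GM}(w)$ and we are done. Otherwise, change the unit of value so that $\frac1n\sum_{i\in P}w_i=1$, and define
$$x=\frac{|P|}n,\qquad G=\frac1n\sum_{i\notin P}\ln\Big(1+\frac1{w_i}\Big)\ge0 .$$
Jensen's inequality gives
$$\frac1n\sum_{i\in P}\ln w_i\le-x\ln x.\tag{5}$$
The vector defining $F(y^*)$ has entries $1$ on $P$ and $w_i+1$ outside $P$. Hence, if the first outcome has Nash welfare below $\frac57\operatorname{GM}(w)$, then
$$\lambda<-x\ln x-G.\tag{6}$$

**The second outcome.** In the same units, apply Lemma 5 with $r=39/8$. From now on $s$ and $\rho$ refer to this outcome. Suppose that it also fails, so that
$$\lambda<\frac1n\sum_i\ln\frac{w_i}{s_i+\rho}.\tag{7}$$
If $\rho=0$, replace it in the analysis by a small positive number. This preserves (1) and (7).

Multiply (7) by $e\rho$. For agents in $P$, use $s_i\ge0$ and (5). For the others, use Lemma 6, and then (1) together with $\gamma_r\ge0$. This gives
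$$e\rho\lambda<-e\rho x\ln(x\rho)+2\rho-2r(1-x)+100G .$$
Put $z=x\rho$ and $\beta=(2/e-\lambda)/x$. Rearranging and applying (3),
$$100G>2r(1-x)-ez(\beta-\ln z)\ge 2r(1-x)-e^{\beta}.$$
Since $2r=9.75$ and $2/e-\lambda<0.4$, it follows that
$$G>0.0975(1-x)-0.01\,e^{0.4/x}.\tag{8}$$

**Conclusion.** Suppose both outcomes fail. Then (6) forces $x>0.2$, because $-x\ln x<0.322$ on $(0,0.2]$. Now (6), (8) and Lemma 7 give $\lambda<f(x)<0.3363$, a contradiction.

The algorithm makes two calls to Lemma 5, and finds $P$ by $n$ comparisons of products. It therefore runs in polynomial time. ∎

## 4. Proof of Theorem 2

Assume $n\ge2$. Write $v_{ij}\in[0,1]$ for agent $i$'s value for good $j$, and let $h_j=\max_iv_{ij}$. Goods with $h_j=0$ can be assigned arbitrarily. We may thus assume that there is at least one good and that every $h_j$ is positive. For a fractional bundle $x_i$, write $v_k(x_i)=\sum_jv_{kj}x_{ij}$, and use the same notation for other linear functions.

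### Step 1: a convex program with a transfer budget

Let $D=n(n-1)/2$. Maximize $\sum_i\ln U_i$, where $U_i=v_i(x_i)+c_i$, subject to
$$x\ge0,\qquad\sum_ix_{ij}=1\ \ \text{for all }j,\qquad\sum_ic_i=0,\qquad\sum_i|c_i|\le2D .$$
Some feasible point has all $U_i>0$. By strict concavity, the optimal vector $U$ is unique. Fix an optimal $(x,c)$ and set
$$L=\min_iU_i,\qquad H=\max_iU_i,\qquad\delta=1-\frac LH,\qquad\pi_j=\max_i\frac{v_{ij}}{U_i}>0 .$$
The following conditions hold.

1. If $x_{ij}>0$, then $v_{ij}=U_i\pi_j$.
2. If $c_i>0$, then $U_i=L$. If $c_i<0$, then $U_i=H$.
3. If $L<H$, then $\sum_i|c_i|=2D$.

If condition 1 failed, we could improve the objective by moving a little of good $j$ to an agent attaining $\pi_j$. If condition 2 or 3 failed, we could feasibly move a little money from a richer agent to a poorer one.

By condition 1, $\pi(x_i)=1-c_i/U_i$. Summing over $i$ and using conditions 2 and 3 gives
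$$\sum_j\pi_j=n-\frac{\delta D}{L}.\tag{9}$$

We may assume that the support of $x$ is a forest. Indeed, around any cycle we can alternately increase and decrease the quantities $\pi_jx_{ij}$ by a common amount until an edge disappears. This preserves feasibility and, by condition 1, every utility. Thus, if $d_j$ agents hold a positive share of good $j$,
$$\sum_j(d_j-1)\le n-1.\tag{10}$$

Let $q_j=L\pi_j$ and $\hat v_{kj}=\max(v_{kj},q_j)$. Since $L\pi_j\le h_j\le H\pi_j$, we have
$$q_j\le\hat v_{kj}\le h_j,\qquad h_j-q_j\le\delta h_j\le\delta.\tag{11}$$
Also $\hat v_{kj}\le U_k\pi_j$. Hence, for all $i$ and $k$,
$$\hat v_k(x_i)+c_i\le U_k+c_i\Big(1-\frac{U_k}{U_i}\Big)\le U_k,\tag{12}$$
where the last step uses condition 2.

### Step 2: rounding

Assign each good $j$ to an agent $o(j)$, to be chosen below, and call the resulting allocation $X$. Agents pay at rate $h_j$ for shares they gain, and are refunded at rate $q_j$ for shares they lose:
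$$g_i=\sum_{j\in X_i}h_j(1-x_{ij}),\qquad \ell_i=\sum_{j\notin X_i}q_jx_{ij},\qquad c_i'=c_i-g_i+\ell_i .$$
By (10), at most $n-1$ goods are shared. We will choose $o(j)$ among the holders of $j$, so
$$\sum_i\ell_i\le\sum_ig_i\le n-1.\tag{13}$$
By (11) and (12), for all $i$ and $k$,
$$v_k(X_i)+c_i'\le\hat v_k(X_i)+c'_i\le\hat v_k(x_i)+c_i\le U_k.\tag{14}$$

The total shortfall is
$$\Lambda:=\sum_i\big(U_i-v_i(X_i)-c_i'\big)=\sum_j\Big[\sum_iv_{ij}x_{ij}-v_{o(j)j}+(h_j-q_j)(1-x_{o(j)j})\Big].$$
If $o(j)=i$ with probability $x_{ij}$, the expected value of the $j$th bracket is
$$(h_j-q_j)\Big(1-\sum_ix_{ij}^2\Big)\le\delta\Big(1-\frac1{d_j}\Big)\le\frac{\delta(d_j-1)}2 .$$
Choose $o(j)$ to be a holder of $j$ that minimizes the bracket. Then (10) gives
$$\Lambda\le\frac{\delta(n-1)}2=\frac{\delta D}n.\tag{15}$$

### Step 3: restoring envy-freeness

We use a variant of the standard matching and longest-path argument [12, 13, 5]. Put $a_{ki}=v_k(X_i)+c_i'-U_k$. By (14) every $a_{ki}$ is nonpositive, and $\sum_ka_{kk}=-\Lambda$.

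Reassign the packages $(X_i,c_i')$ by a maximum-weight perfect matching for $a$, and relabel them so that agent $k$ receives package $k$. Now $\sum_k(-a_{kk})\le\Lambda$. Moreover, the complete digraph with arc weights $a_{ki}-a_{kk}$ has no positive cycle.

Give a walk ending at $i$ a score equal to its weight plus $-a_{ii}$. Let $z_k$ be the largest score of a walk starting at $k$, where the walk of length zero is allowed. This maximum is attained by a simple path, and each arc leaving a vertex $i$ has weight at most $-a_{ii}$. Therefore
$$0\le-a_{kk}\le z_k\le\Lambda,\qquad a_{kk}+z_k\ge a_{ki}+z_i .$$
By the last inequality, the transfers
$$t_k=(c_k'-\overline{c'})+(z_k-\bar z)$$
give an envy-free outcome. They sum to zero.

**Transfers.** We have $n\overline{c'}=\sum_i\ell_i-\sum_ig_i\le0$. By (13) and (15),
$$\sum_k|t_k|\le\sum_i|c_i|+2\sum_ig_i+n\Lambda\le\tfrac32n(n-1)+2(n-1)\le2n^2 .$$

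**Welfare.** Let $\theta=\frac1n\sum_j\pi_j>0$. By (9), $\theta=1-\delta D/(nL)$. The final utilities satisfy
$$u_k=U_k+a_{kk}+z_k-\overline{c'}-\bar z\ \ge\ U_k-\Lambda\ \ge\ U_k-\frac{\delta D}n\ \ge\ \theta U_k .$$
Hence every fractional allocation $y$ satisfies
$$\sum_k\frac{v_k(y_k)}{u_k}\le\frac1\theta\sum_k\pi(y_k)=n .$$
By AM–GM, $\prod_kv_k(y_k)\le\prod_ku_k$, as required.

### Step 4: running time

Cycle cancelling and Steps 2 and 3 take polynomial time. It remains to solve the convex program exactly for rational input. We first show that $U$ is rational with polynomial bit length.

If $L=H$, condition 1 gives $U_i=\frac1n\sum_jh_j$. So suppose $L<H$.

Conditions 1–3 are also sufficient for optimality. They imply (9), so any feasible utility vector $\tilde U$ satisfies
$$\sum_i\frac{\tilde U_i}{U_i}\le\sum_j\pi_j+D\Big(\frac1L-\frac1H\Big)=n,$$
and AM–GM applies.

Fix the support $E$ of an optimal $x$, and the sets $I^+$ and $I^-$ on which $c$ is positive and negative. Consider the following linear system in the variables $b_i,b^+,b^-,\pi_j,f_{ij},\eta_i$:

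* $\pi_j\ge b_iv_{ij}$, with equality on $E$;
* $f\ge0$, $f=0$ outside $E$, $\sum_if_{ij}=\pi_j$, and $\sum_jf_{ij}+\eta_i=1$;
* $b^-\le b_i\le b^+$, with $b_i=b^+$ on $I^+$ and $b_i=b^-$ on $I^-$;
* $\eta_i\ge0$ on $I^+$, $\eta_i\le0$ on $I^-$, and $\eta_i=0$ elsewhere;
* $\sum_{I^+}\eta_i=Db^+$ and $\sum_{I^-}\eta_i=-Db^-$.

Our optimum gives a solution with $b,\pi>0$, namely $b_i=1/U_i$, $f_{ij}=\pi_jx_{ij}$ and $\eta_i=c_i/U_i$. Conversely, any solution with $b,\pi>0$ yields a feasible point $x_{ij}=f_{ij}/\pi_j$, $c_i=\eta_i/b_i$. This point has utilities $1/b_i$ and satisfies conditions 1–3, so it is optimal.

By uniqueness of $U$, the vector $b$ is constant on all solutions near ours. By convexity, it is constant on the entire rational polyhedron of solutions. So $b$, and hence $U$, has polynomial bit length.

In particular, we may restrict the program to $2^{-\mathrm{poly}}\le U_i\le m+D$. On this region the objective is Lipschitz and $(m+D)^{-2}$-strongly concave in $U$. The ellipsoid method therefore approximates $U$ to any polynomial number of bits in polynomial time, and continued fractions recover $U$ exactly [14]. A linear program then finds a corresponding $(x,c)$. ∎

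## 5. Proof of Theorem 3

Let $w_i=v_i(B_i)$ and $j=\lfloor n/3\rfloor+1$. Choose $r$ so that $2r$ is the $j$th smallest $w_i$. Apply Lemma 5, and write $\gamma_i=\gamma_r(w_i,s_i)$.

At least $2n/3$ agents have $w_i\ge2r$, and each of them has $\gamma_i\ge r$. So $u_i\ge\rho\ge2r/3$ for all $i$. This proves the claim for $k\le j$.

Now let $I$ be any set of $k>j$ agents, so that $n\le3k$. At least $2n/3-k$ agents outside $I$ have $\gamma_i\ge r$. By (1),
$$\sum_{i\in I}\gamma_i\le n\rho-r\Big(\frac{2n}3-k\Big)=n\Big(\rho-\frac{2r}3\Big)+kr\le3k\rho-kr .$$
Since $w_i\le s_i+r+\gamma_i$, we obtain
$$\sum_{i\in I}w_i\le\sum_{i\in I}s_i+3k\rho\le3\sum_{i\in I}u_i .$$
Taking $I$ to be the $k$ agents of smallest utility proves the claim.

These inequalities say that $u$ is weakly supermajorized by $w/3$. This implies $\Psi(u)\ge\Psi(w/3)$ for every symmetric, concave, nondecreasing function $\Psi$ [15]. Each $p$-mean with $p\le1$ is such a function and is homogeneous of degree one. ∎

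## 6. Proof of Theorem 4

**(a)** Take ten agents and ten goods, six of which are *premium*. Let
$$a=(92,32,15,7,0,0,0,0,0,0).$$
Agent $i$ values a nonempty bundle at $a_i+8$ if it contains a premium good, and at $a_i$ otherwise. These valuations are unit-demand. Giving the ordinary goods to agents $1,\dots,4$ and the premium goods to the rest shows that
$$\mathrm{OPT}^{10}\ge92\cdot32\cdot15\cdot7\cdot8^6>8.1\cdot10^{10}.$$

Consider an envy-free outcome in which $k$ agents, the *holders*, have nonempty bundles. By envy-freeness, the transfer plus the premium ($8$ or $0$) is the same number $z$ for all holders. Similarly, all non-holders receive the same transfer $z'$. If $k<10$, put $d=z'-z$. Then holders have $a_i\ge d$ and non-holders have $a_i\le d$.

*Case $k\ge5$.* Some holder has $a_i=0$. So either $k=10$, or $d=0$ and all non-holders have $a_i=0$. In both situations $u_i=a_i+z$ for all $i$. Total utility is at most $\sum_ia_i+48$, so $z\le4.8$.

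*Case $k\le4$.* The holders are agents $1,\dots,k$, and $0\le d\le a_k$. Holders have utility $z'+a_i-d$, and the others have utility $z'$. Total utility is at most $\sum_{i\le k}(a_i+8)$, so $z'\le k(d+8)/10$. For an upper bound on the product, take equality. Raising $d$ to $a_k$ then moves utility from holders to non-holders, while every holder remains at least as rich as every non-holder. This cannot decrease the product.

We obtain the following bounds.

| $k$ | Upper bound on $\prod_iu_i$ |
|---|---|
| $1$ | $10^{10}$ |
| $2$ | $68\cdot8^9$ |
| $3$ | $83.9\cdot23.9\cdot6.9^8$ |
| $4$ | $91\cdot31\cdot14\cdot6^7$ |
| $\ge5$ | $96.8\cdot36.8\cdot19.8\cdot11.8\cdot4.8^6$ |

Each entry is below $1.11\cdot10^{10}$, and $1.11/8.1<0.1371<0.82^{10}$.

**(b)** The example is superadditive, like those used in [4] to separate EF1 from Nash welfare without transfers. Let
$$v_1(S)=|S|,\qquad v_2(S)=(|S|-m/2)^+ .$$
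All marginal values lie in $[0,1]$. Giving $3m/4$ goods to agent 2 shows that $\mathrm{OPT}\ge m/4$.

Consider an envy-free outcome in which agent 2 gets $j$ goods and the transfers are $(\tau,-\tau)$. Agent 1 has no envy, so $m-j+\tau\ge j-\tau$, that is, $j-m/2\le\tau$. Hence $u_2\le\tau^+-\tau\le|\tau|$. Also $u_1\le u_1+u_2\le m$.

If the Nash welfare is at least $\alpha\,\mathrm{OPT}$, then $\alpha^2m^2/16\le u_1u_2\le m|\tau|$. The total transfer $2|\tau|$ is therefore at least $\alpha^2m/8$. ∎
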